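\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\BC}{\operatorname{BC}}
\newcommand{\BKT}{\operatorname{BKT}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Xo}{X^\circ}
\newcommand{\Oo}{O^\circ}
\newcommand{\OY}{O_Y}
\newcommand{\OZ}{O_Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Curve neighborhoods by counting]{An elementary computation of curve neighborhoods in the odd symplectic Grassmannian}
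\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the Grassmannian of isotropic $k$-planes for a skew form of maximal rank on $\C^{2n+1}$. Pech and Shifler determined the irreducible components of all curve neighborhoods of Schubert varieties in $X$. We reprove their theorem using only the Schubert decomposition, the splitting of vector bundles on $\bP^1$, and one counting inequality. The argument shows that these neighborhoods are cut out by the same rank conditions as in the ordinary Grassmannian. It also corrects the criterion for reducibility in terms of $k$-strict partitions, where an equality has to be an inequality.
\end{abstract}

\maketitle

\section{Introduction}

The rational curves of degree $d$ that meet a given subvariety sweep out its degree $d$ curve neighborhood. The notion comes from the work of Buch, Chaput, Mihalcea and Perrin on quantum $K$-theory \cite{BCMP}. For Schubert varieties in the odd symplectic Grassmannian, Mihalcea and Shifler studied the case $d=1$ \cite{MS}, and Pech and Shifler found the irreducible components in every degree \cite{PS}. The purpose of this note is to give a short, elementary proof of the theorem of Pech and Shifler.

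Fix a skew-symmetric form $\omega$ of rank $2n$ on $E=\C^{2n+1}$, and let $X=\IG(k,2n+1)$ be the variety of isotropic $k$-planes in $E$. We take $1\le k\le n$; for the homogeneous case $k=n+1$ see Remark~\ref{rem:LG}. The odd symplectic group has two orbits in $X$, namely $Z=\{V\in X\mid \ker\omega\subset V\}$ and its complement $\Xo$. Degrees of curves are measured in the Pl\"ucker embedding. For $d\ge1$ and a closed subvariety $\Omega\subset X$, put
\[
\Gamma_d(\Omega)=\ev_2(\ev_1^{-1}\Omega),
\]
where $\ev_1,\ev_2\colon\overline{\mathcal M}_{0,2}(X,d)\to X$ are the evaluation maps. This is the union of the images of all genus $0$, degree $d$ stable maps that meet $\Omega$.

The proof in \cite{PS} compares $X$ with $\IG(k,2n)$ and $\IG(k-1,2n)$ by means of its horospherical structure and its moment graph. It relies on the irreducibility of the space of stable maps \cite{GPPS}, a fibration theorem from \cite{BCMP}, the Hecke product recursion of Buch and Mihalcea \cite{BM}, the even symplectic case \cite{SW}, and the degree one case \cite{MS}. None of these results is used here.

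Our argument runs as follows. Schubert varieties are indexed by sets $w$ of $k$ integers, and a number $\delta(w,u)$ measures how far $X(u)$ is from lying in $X(w)$. If $X(u)\subset\Gamma_d(X(w))$, then linear algebra gives $\delta(w,u)\le d$. In the other direction, we can move along a line by trading the smallest element of $w$ for the largest one that isotropy allows. A count shows that this move lowers a positive $\delta(w,u)$, except possibly when both varieties lie in $Z$. In that case we apply the same count with $\ker\omega$ removed. This determines $\Gamma_d(X(w))$ (Theorem~\ref{thm:sets}). It then remains to compare two explicit sets and to translate the answer into partitions.

\subsection{Statement of results in terms of partitions}
Two indexing sets for the Schubert varieties of $X$ appear in \cite{PS}: the set $\BC(k,2n+1)$ of BC-partitions, and the set $\BKT(k,2n+1)$ of $(n-k)$-strict partitions, in which parts equal to $-1$ may occur. In both, $X(\lambda)\subset Z$ if and only if $\lambda_1=2n+1-k$. These sets, and the operations $\lambda^{\Oo(d)}$, $\lambda^{\OY(d)}$, $\lambda^{\OZ(d)}$ on them, are recalled in Section~\ref{s:partitions}. Put $\ell^d_i(\lambda)=\#\{j\mid d<j\le k,\ \lambda_j>i\}$, and let $\lambda_j=0$ for $j>k$.

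\begin{defn}\label{def:comp}
Among the partitions with first part $2n+1-k$, we single out two subsets.
\begin{enumerate}
\item $\Comp_{\BC}(d)$ consists of those $\lambda\in\BC(k,2n+1)$ with
\[
\lambda_{d+1}-\ell^{d+1}_{d-1}(\lambda)-d=2(n+1-k).
\]
\item $\Comp_{\BKT}(d)$ consists of those $\alpha\in\BKT(k,2n+1)$ for which $\beta=\alpha^{\OZ(d-1)}$ satisfies
\[
\beta_2-\ell^2_{-1}(\beta)\ge 2(n+1-k).
\]
\end{enumerate}
\end{defn}

\begin{thm}[{Pech--Shifler \cite[Theorems 1.3 and 6.2]{PS}}]\label{thm:main}
Let $I$ be $\BC$ or $\BKT$, let $\lambda\in I(k,2n+1)$, and let $d\ge1$. Then
\[
\Gamma_d(X(\lambda))=
\begin{cases}
X(\lambda^{\OY(d)})\cup X(\lambda^{\OZ(d)})&\text{if }\lambda\in\Comp_I(d),\\
X(\lambda^{\OY(d)})&\text{if }X(\lambda)\subset Z\text{ and }\lambda\notin\Comp_I(d),\\
X(\lambda^{\Oo(d)})&\text{if }X(\lambda)\cap\Xo\ne\emptyset.
\end{cases}
\]
In the first case neither of the two Schubert varieties contains the other, so they are the two irreducible components.
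\end{thm}

\begin{remark}\label{rem:correction}
For BC-partitions this is the statement of \cite{PS}. In Definition~\ref{def:comp}(2), however, the arXiv text of \cite{PS} has $=$ where we have $\ge$. With $=$ the statement is false, as Example~\ref{ex:counter} shows. With $\ge$ the two sets in Definition~\ref{def:comp} index the same Schubert varieties, as intended in \cite[\S6]{PS}.
\end{remark}

\subsection{Broader context of results}
Along the way we show that, for BC-partitions $\lambda$ and $\nu$,
\begin{equation}\label{eq:typeA}
X(\nu)\subset\Gamma_d(X(\lambda))\iff \nu_i\ge\lambda_{i+d}-d\quad\text{for all }i.
\end{equation}
In the ordinary Grassmannian this is a form of the minimal degree criterion of Fulton and Woodward \cite{FW}. Buch reproved that criterion with his kernels and spans of curves \cite{Buch}, and Lemma~\ref{lem:kernel} is his kernel bound. The analogue of \eqref{eq:typeA} for $\IG(k,2n)$ is due to Shifler and Withrow \cite{SW}, who derive it from \cite{BM}. The use of chains of torus-stable curves comes from \cite{FW,BM}, and the two moves of Definition~\ref{def:moves} occur in \cite[\S2.6]{PS} as the values of certain Hecke products. What we add is Lemma~\ref{lem:count}, which proves directly that these moves are optimal, and the use of \eqref{eq:typeA} to reduce the classification to $d=1$.

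In a homogeneous space, curve neighborhoods of Schubert varieties are irreducible \cite{BCMP}. The following reducible one is \cite[Example 1.4]{PS}, and it already forces the correction above.

\begin{example}\label{ex:counter}
In $\IG(3,9)$, with BKT-partitions,
\[
\Gamma_1(X(6,5,-1))=X(5,0,0)\cup X(6,-1,-1).
\]
The first variety has codimension $5$ and is not contained in $Z$. The second has codimension $4$ and lies in $Z$. So there are two components, although $\beta=(6,5,-1)$ has $\beta_2-\ell^2_{-1}(\beta)=5$ while $2(n+1-k)=4$. The corresponding BC-partition $(6,6,1)$ does belong to $\Comp_{\BC}(1)$.
\end{example}

\section{Notations and definitions}

\subsection{Schubert varieties}
We write $[a,b]$ for an interval of integers, and set $x_+=\max(x,0)$, $\bar i=2n+3-i$ and $|i|=\min(i,\bar i)$. The elements
\[
1<2<\dots<n+1<\overline{n+1}<\dots<\bar2
\]
of $[1,2n+1]$ are called \emph{letters}, and those larger than $n+1$ are \emph{barred}. Choose a basis $e_1,\dots,e_{2n+1}$ of $E$ such that, for $i<j$, the value $\omega(e_i,e_j)$ is $1$ if $j=\bar i$ and $0$ otherwise. Thus $\ker\omega=\C e_1$. Let $E_t=\langle e_1,\dots,e_t\rangle$, and let $B$ be the group of invertible upper triangular matrices preserving $\omega$.

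A set of letters $w=\{w_1<w_2<\cdots\}$ is \emph{admissible} if it contains no pair $\{j,\bar j\}$, that is, if $V_w=\langle e_i\mid i\in w\rangle$ is isotropic. We say that $w$ \emph{uses} the index $j\in[1,n+1]$ if it contains $j$ or $\bar j$. Put
\[
c_w(t)=\#(w\cap[1,t])=\dim(V_w\cap E_t).
\]
We need the following standard description of the Schubert varieties.

\begin{prop}[{\cite[\S\S2 and 4]{Mihai}}]\label{prop:schubert}
The $B$-orbits in $X$ are the orbits of the points $V_w$, for admissible $k$-sets $w$. The closure of $B\cdot V_w$ is the irreducible variety
\[
X(w)=\{V\in X\mid \dim(V\cap E_t)\ge c_w(t)\text{ for all }t\}.
\]
\end{prop}

In particular $X(w)\subset Z$ if and only if $1\in w$. For admissible sets $u,w$ of the same size, define
\[
\delta(w,u)=\max_t\,\bigl(c_w(t)-c_u(t)\bigr)\ \ge0 .
\]
For $k$-sets, $X(u)\subset X(w)$ if and only if $\delta(w,u)=0$. An inequality $c_u(t)\ge c_w(t)-d$ need only be tested at the letters $t$ of $w$, so
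\begin{equation}\label{eq:shift}
\delta(w,u)\le d\iff u_i\le w_{i+d}\quad\text{for }1\le i\le k-d.
\end{equation}

\subsection{Two moves}

\begin{defn}\label{def:moves}
Let $w$ be a nonempty admissible set with at most $n$ letters. Let $f=f(w)$ be the least index in $[2,n+1]$ that is not used by $w\setminus\{w_1\}$. Put
\[
\tau w=(w\setminus\{w_1\})\cup\{\bar f\},
\]
and $\tau\emptyset=\emptyset$. If $1\in w$, put
\[
\sigma w=\{1\}\cup\tau(w\setminus\{1\}).
\]
We call $w$ \emph{blocked} if it has at least two letters and $w_2<f(w)$.
\end{defn}

Three properties can be read off from the definition.
\begin{enumerate}[(T1)]
\item The set $\tau w$ is admissible, omits $1$, and uses every index in $[2,f]$.
\item If $w$ is not blocked, then $\tau w\supset[\bar f,\bar2]$. Indeed, $w\setminus\{w_1\}$ has no letter smaller than $f$, so it uses $2,\dots,f-1$ through barred letters.
\item If $1\notin w$, then $w$ is not blocked, because $f\le|w_1|\le w_1$.
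\end{enumerate}

\section{Curve neighborhoods}

We first compute the curve neighborhoods in terms of admissible sets.

\begin{thm}\label{thm:sets}
For admissible $k$-sets $u,w$ and $d\ge1$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X(u)\subset\Gamma_d(X(w))$;
\item $\delta(w,u)\le d$;
\item either $X(u)\subset X(\tau^dw)$, or $1\in w$ and $X(u)\subset X(\sigma^dw)$.
\end{enumerate}
Consequently,
\[
\Gamma_d(X(w))=
\begin{cases}
X(\tau^dw)&\text{if }1\notin w,\\
X(\tau^dw)\cup X(\sigma^dw)&\text{if }1\in w.
\end{cases}
\]
\end{thm}

The proof needs two lemmas.

\begin{lemma}[cf.\ \cite{Buch}]\label{lem:kernel}
If $V$ and $V'$ lie on the image of a genus $0$ stable map of degree $d$ to $\Gr(k,E)$, then $\dim(V\cap V')\ge k-d$.
\end{lemma}

\begin{proof}
On a component of degree $e$, the tautological subbundle pulls back to $\bigoplus_{i=1}^k\mathcal O(-a_i)$ with $a_i\ge0$ and $\sum a_i=e$. At least $k-e$ summands are trivial, and each of these is spanned by a constant vector of $E$. This proves the claim for one component. The function $k-\dim(V\cap V')$ satisfies the triangle inequality, so we may add these bounds along a chain of components.
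\end{proof}

\begin{lemma}\label{lem:count}
Let $u,w$ be admissible sets of the same size, at most $n$, with $\delta(w,u)\le d$ and $d\ge1$. If $w$ is not blocked, or if $1\notin u$, then $\delta(\tau w,u)\le d-1$.
\end{lemma}

\begin{proof}
We may assume $w\ne\emptyset$. Put $f=f(w)$, $y=\tau w$ and $\Delta(t)=c_y(t)-c_u(t)$. For $t<\bar f$ we have $c_y(t)=(c_w(t)-1)_+$, and therefore $\Delta(t)\le d-1$.

Now let $t=\bar j$ with $2\le j\le f$, and let $J$ be the set of letters larger than $t$. As $u$ and $y$ have the same size,
\[
\Delta(t)=\#(u\cap J)-\#(y\cap J).
\]
If $w$ is not blocked, then $J\subset y$ by (T2), so $\Delta(t)\le0$. If $1\notin u$, count the indices in $[2,j-1]$ used by each set. By (T1),
\[
c_u(j-1)+\#(u\cap J)\ \le\ j-2\ =\ c_y(j-1)+\#(y\cap J).
\]
This says that $\Delta(t)\le\Delta(j-1)$, and $\Delta(j-1)\le d-1$ by the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
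The evaluation maps are proper and equivariant, so $\Gamma_d(X(w))$ is closed and $B$-stable. It is thus a union of Schubert varieties, and it contains $X(u)$ if and only if it contains $V_u$. So the displayed formula follows from the equivalences.

(a)$\Rightarrow$(b). By Lemma~\ref{lem:kernel}, some $V\in X(w)$ has $\dim(V\cap V_u)\ge k-d$. Then, for all $t$,
\[
c_u(t)=\dim(V_u\cap E_t)\ge\dim(V\cap E_t)-d\ge c_w(t)-d.
\]

(b)$\Rightarrow$(c). If $1\notin w$, then no $\tau^iw$ is blocked, by (T1) and (T3). So whenever $1\notin u\cap w$, Lemma~\ref{lem:count} applies $d$ times in succession and gives $\delta(\tau^dw,u)=0$. If $1\in u\cap w$, delete $1$ from both sets. This does not change $\delta$, and the previous case gives $\delta(\sigma^dw,u)=0$.

(c)$\Rightarrow$(a). Let $S\cup\{a\}$ and $S\cup\{b\}$ be distinct admissible $k$-sets. Since $\omega$ is alternating, the subspaces $V_S+\C(se_a+te_b)$, for $[s:t]\in\bP^1$, are isotropic. They form a line in $X$ joining $V_{S\cup\{a\}}$ and $V_{S\cup\{b\}}$. Every coordinate point of $X$ lies on such a line: change a letter $a\neq1$ to $\bar a$, or change $\{1\}$ to $\{2\}$. Each of $\tau$ and $\sigma$ changes at most one letter. Hence a chain of $d$ lines joins $V_w$ to $V_{\tau^dw}$, and if $1\in w$, another joins $V_w$ to $V_{\sigma^dw}$. Such a chain defines a stable map of degree $d$.
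\end{proof}

\begin{remark}\label{rem:LG}
If $k=n+1$, then $X=Z\cong\IG(n,2n)$ and every admissible $k$-set contains $1$. Only the move $\sigma$ is defined on these sets, and the same proof gives $\Gamma_d(X(w))=X(\sigma^dw)$.
\end{remark}

\section{Partitions}\label{s:partitions}

This section recalls the two indexings and the operations of \cite[\S5]{PS}. In either indexing, $\Oo(1)$ applies to partitions with first part less than $2n+1-k$, while $\OZ(1)$ and $\OY(1)$ apply to the others. The operations $\Oo(d)$ and $\OZ(d)$ are the $d$-fold iterates of $\Oo(1)$ and $\OZ(1)$, for $d\ge0$, and
\[
\lambda^{\OY(d)}=\bigl(\lambda^{\OY(1)}\bigr)^{\Oo(d-1)}.
\]
When $k=1$, the operation $\OZ(1)$ is the identity.

\subsection{BC-partitions}
The BC-partition $\lambda$ of an admissible $k$-set $w$ is given by
\begin{equation}\label{eq:BC}
\lambda_i=2n+1-k+i-w_i=\#\bigl([w_i,\bar2]\setminus w\bigr).
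\end{equation}
Equivalently, draw $\lambda+1^k$ in a $k\times(2n+2-k)$ rectangle and follow its boundary from the northeast corner. Step $t$ is vertical exactly when $t\in w$. We number the columns as in $\lambda$, so that the added column has number $0$. Note that \eqref{eq:typeA} follows from Theorem~\ref{thm:sets}, \eqref{eq:shift} and \eqref{eq:BC}.

\begin{defn}\label{def:BCops}
For BC-partitions,
\begin{align*}
\lambda^{\Oo(1)}&=\bigl((\lambda_2-1)_+,\dots,(\lambda_k-1)_+,0\bigr),\\
\lambda^{\OZ(1)}&=\bigl(\lambda_1,(\lambda_3-1)_+,\dots,(\lambda_k-1)_+,0\bigr).
\end{align*}
Let $m$ be maximal such that, for every $t\le m$, exactly one of the steps $t,\bar t$ is vertical. (In \cite{PS}, $\lambda$ is then called $m$-wingtip symmetric.) If step $\bar m$ is vertical and ends row $i$, then
\[
\lambda^{\OY(1)}=(\lambda_2-1,\dots,\lambda_{i-1}-1,\lambda_i,\lambda_i,\lambda_{i+1},\dots,\lambda_k).
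\]
If it is horizontal and lies under row $i$ in column $j$, then
\[
\lambda^{\OY(1)}=(\lambda_2-1,\dots,\lambda_i-1,j,\lambda_{i+1},\dots,\lambda_k).
\]
\end{defn}

\subsection{BKT-partitions}
The BKT-partition $\alpha$ of $w$ is given by
\[
\alpha_j=2n+2-k-w_j+\#\{i<j\mid w_i+w_j>2n+3\}.
\]
This is the indexing of \cite[Proposition 4.3]{BKT} for $\IG(k,2n+2)$, with every part lowered by $1$. If $w_j$ is unbarred, the last term vanishes. If $w_j=\bar p$ is barred, the last term counts the letters of $w$ strictly between $p$ and $\bar p$, so it equals $k$ minus the number of indices in $[1,p]$ used by $w$. Hence
\begin{equation}\label{eq:BKT}
\alpha_j=
\begin{cases}
2n+2-k-w_j&\text{if $w_j$ is unbarred},\\
\#\{\text{indices in $[1,p]$ not used by $w$}\}-1&\text{if $w_j=\bar p$ is barred}.
\end{cases}
\end{equation}
In the first case $\alpha_j>n-k$, and in the second $\alpha_j\le n-k$.

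\begin{defn}\label{def:BKTops}
For BKT-partitions, $\alpha^{\OY(1)}=((\alpha_2)_+,\dots,(\alpha_k)_+,0)$. The other two operations follow one rule, with $r=1$ for $\Oo(1)$ and $r=2$ for $\OZ(1)$. Let $j_0$ be the least $j\in[r+1,k]$ such that
\[
\alpha_r+\alpha_j\le2(n-k)+j-r,
\]
or $j_0=k+1$ if there is none. Replace $\alpha_j$ by $\max(\alpha_j-1,1-r)$ for $j_0\le j\le k$, delete $\alpha_r$, and append a part $1-r$.
\end{defn}

\subsection{Curve neighborhoods in terms of partitions}
These six rules are the moves $\tau$ and $\sigma$ in other notation. The verification is in Section~\ref{s:technical}.

\begin{prop}\label{prop:dictionary}
Let $\lambda$ be the BC- or BKT-partition of $w$. If $1\notin w$, then $\lambda^{\Oo(d)}$ is the partition of $\tau^dw$. If $1\in w$, then $\lambda^{\OY(d)}$ and $\lambda^{\OZ(d)}$ are the partitions of $\tau^dw$ and $\sigma^dw$, respectively.
\end{prop}

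\section{Classification of irreducible components of curve neighborhoods}

It remains to decide when the union in Theorem~\ref{thm:sets} is reducible. Fix an admissible $k$-set $w$ containing $1$, and put $x=\sigma^{d-1}w$. Let $\lambda$ and $\mu$ be the BC-partitions of $w$ and $x$. By Proposition~\ref{prop:dictionary},
\begin{equation}\label{eq:mu}
\mu_j=(\lambda_{j+d-1}-d+1)_+\qquad(j\ge2).
\end{equation}
If $k\ge2$, write $a=x_2$. The set $x$ is blocked exactly when $a$ is unbarred and $x$ uses all of $2,\dots,a$. Since $x$ has no letter strictly between $1$ and $a$,
\begin{equation}\label{eq:blocked}
x\text{ is blocked}\iff a\le n+1\ \text{ and }\ [\overline{a-1},\bar2]\subset x .
\end{equation}

\begin{lemma}\label{lem:reducible}
The variety $\Gamma_d(X(w))$ is reducible if and only if $x$ is blocked.
\end{lemma}

\begin{proof}
By \eqref{eq:mu} we have $(\lambda_{i+d}-d)_+=(\mu_{i+1}-1)_+$ for all $i\ge1$. So \eqref{eq:typeA} and Theorem~\ref{thm:sets} give
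\[
\Gamma_d(X(w))=\Gamma_1(X(x))=X(\tau x)\cup X(\sigma x).
\]
If $x$ is not blocked, Lemma~\ref{lem:count} with $u=\sigma x$ and $d=1$ shows that $X(\sigma x)\subset X(\tau x)$.

Suppose $x$ is blocked. By \eqref{eq:blocked}, the move $\sigma$ replaces $a$ by $\bar a$, so $\sigma x$ contains all of $[\bar a,\bar2]$. The set $\tau x$ does not, because it contains $a$. Thus $c_{\tau x}(\bar a-1)>c_{\sigma x}(\bar a-1)$, and $X(\sigma x)\not\subset X(\tau x)$. The reverse inclusion fails because $X(\sigma x)\subset Z$ and $X(\tau x)\not\subset Z$.
\end{proof}

\begin{lemma}\label{lem:comp}
For $I=\BC$ and for $I=\BKT$, the set $x$ is blocked if and only if the partition of $w$ lies in $\Comp_I(d)$.
\end{lemma}

\begin{proof}
If $k=1$, then $x$ is not blocked and both sets $\Comp_I(d)$ are empty. Let $k\ge2$.

By \eqref{eq:mu}, the equation defining $\Comp_{\BC}(d)$ is equivalent to
\[
\mu_2-\ell_0^2(\mu)-1=2(n+1-k).
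\]
Indeed, the two left sides agree if $\lambda_{d+1}\ge d-1$, and otherwise both are negative. Let $z$ be the number of zeros among $\mu_3,\dots,\mu_k$. Since $\mu_2=2n+3-k-a$ and $\ell^2_0(\mu)=k-2-z$, the equation says $z=a-2$. By \eqref{eq:BC}, the zero parts of $\mu$ correspond to the letters of the longest interval $[t,\bar2]$ contained in $x$. If $x$ is blocked, then $z=a-2$, by \eqref{eq:blocked} and because $\bar a\notin x$. Conversely, $z=a-2$ forces $a\le k$ and $[\overline{a-1},\bar2]\subset x$, so $x$ is blocked.

Now let $\beta$ be the BKT-partition of $x$, and let $z'$ be the number of parts $-1$ among $\beta_3,\dots,\beta_k$. Since $\beta_2=2n+2-k-a$ and $\ell^2_{-1}(\beta)=k-2-z'$, the inequality defining $\Comp_{\BKT}(d)$ says $z'\ge a-2$. By \eqref{eq:BKT}, the parts $-1$ correspond to the barred letters $\bar p\in x$ with $p<f(x)$. If $x$ is blocked, these include $\bar2,\dots,\overline{a-1}$, so $z'\ge a-2$. If not, then $f(x)<a$, and $z'\le f(x)-2<a-2$.
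\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:sets} and Proposition~\ref{prop:dictionary} give the third case. For $X(\lambda)\subset Z$ they give
\[
\Gamma_d(X(\lambda))=X(\lambda^{\OY(d)})\cup X(\lambda^{\OZ(d)}).
\]
By Lemmas~\ref{lem:reducible} and~\ref{lem:comp}, this union has two components exactly when $\lambda\in\Comp_I(d)$. Otherwise it equals one of its two terms. That term is the first, since only the second lies in $Z$.
\end{proof}

\section{Technical results}\label{s:technical}

We prove Proposition~\ref{prop:dictionary}. Since $\tau w$ omits $1$ and $\sigma w$ contains $1$, it is enough to take $d=1$. Each move deletes a letter $w_r$, with $r=1$ for $\tau$ and $r=2$ for $\sigma$. It then inserts $\bar f$, where $f\ge2$ is the least index left unused. (If $k=1$, then $\sigma$ is the identity and there is nothing to check for it.) We follow the part attached to each letter.

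\subsection{Proof of Proposition~\ref{prop:dictionary} for BC-partitions}
By \eqref{eq:BC}, the part of a letter $w_i$ with $i>r$ drops by $1$ if $w_i<\bar f$, and is unchanged otherwise. Under $\sigma$, the letter $1$ keeps its part $2n+1-k$.

In the cases $\Oo(1)$ and $\OZ(1)$, the new set contains $[\bar f,\bar2]$, by (T2) and (T3) applied to $w\setminus\{1\}$. So $\bar f$ and all larger letters have part $0$. This gives the first two formulas of Definition~\ref{def:BCops}.

In the case $\OY(1)$ we have $f=m+1$, and the new letter has part $\#([\bar m,\bar2]\setminus w)$. If $\bar m=w_i$, this number is $\lambda_i$, and the parts that drop are those of $w_2,\dots,w_{i-1}$. If step $\bar m$ is horizontal, under row $i$ in column $j$, this number is $j$, and the parts that drop are those of $w_2,\dots,w_i$. This gives the last two formulas.\qed

\subsection{Proof of Proposition~\ref{prop:dictionary} for BKT-partitions}
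We use \eqref{eq:BKT}. Unbarred letters that survive keep their parts.

In the case $\OY(1)$, the index $1$ becomes unused and the least unused index $f$ becomes used. The letters $\bar p$ with $p<f$, which are those with part $-1$, now have part $0$, and so does $\bar f$. The other parts are unchanged, as required.

In the cases $\Oo(1)$ and $\OZ(1)$, the index $q=|w_r|$ is released and the index $f\le q$ is taken. The new letter has part $1-r$, as do the letters $\bar p$ with $p<f$, both before and after the move. For $f<p<q$, the part of $\bar p$ drops by $1$, to a value at least $1-r$. For $p>q$ it is unchanged. So, for $j>r$, the part $\alpha_j$ becomes $\max(\alpha_j-1,1-r)$ if $w_j>\bar q$, and is kept otherwise.

For $j>r$, the condition $w_j>\bar q$ is equivalent to $w_r+w_j>2n+3$, and it persists as $j$ increases. To match Definition~\ref{def:BKTops}, it therefore suffices to check the following equivalence, which underlies \cite[Proposition 4.3]{BKT}:
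\[
w_r+w_j>2n+3\iff\alpha_r+\alpha_j\le2(n-k)+j-r.
\]
If both letters are barred, both sides hold, since $\alpha_r,\alpha_j\le n-k$. If neither is barred, both sides fail, since $\alpha_r\ge\alpha_j+j-r$ and $\alpha_j>n-k$. Finally, let $w_r=q$ be unbarred and $w_j=\bar p$ barred. Then $r=c_w(q)$ and $\alpha_j=p-k-1+(j-1-c_w(p))$, so
\[
\alpha_r+\alpha_j-2(n-k)-(j-r)=\bigl(p-c_w(p)\bigr)-\bigl(q-c_w(q)\bigr).
\]
The function $t-c_w(t)$ is weakly increasing, and it jumps at $t=p$ because $p\notin w$. As $p\ne q$, the right side is at most $0$ exactly when $p<q$, that is, when $w_r+w_j>2n+3$.\qed

\begin{remark}
The moves also give the Hecke products of \cite{PS}, though the proof above does not need this. The minimal coset representative of $w$ lists $w_1,\dots,w_k$ and then the unused indices in increasing order. Hecke multiplication by $s_i$, for $i\le n$, puts entries $i$ and $i+1$ in decreasing order, and $s_{n+1}$ bars the last entry if it is unbarred. In the modified product $\cdot_k$, the factor $s_k$ always swaps. The three products are
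\[
w\cdot_k s_1\cdots s_{n+1}\cdots s_1,\qquad
w\cdot s_1\cdots s_{k-1}s_{k+1}\cdots s_{n+1}\cdots s_1,\qquad
w\cdot s_2\cdots s_{n+1}\cdots s_2,
\]
for $\Oo(1)$, $\OY(1)$ and $\OZ(1)$; the last one fixes the coset if $k=1$. Otherwise, the initial factors up to $s_{k-1}$ carry $w_r$ to position $k$. The following factors, up to the last $s_k$, replace it by $\bar f$, and the rest do not change the coset. So the products are $\tau w$, $\tau w$ and $\sigma w$, respectively.
\end{remark}

\end{document}
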